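\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\GQ}{G_{\Q}}
\newcommand{\Qbar}{\bar{\Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Out{\operatorname{Out}}
\newcommand\Gal{\operatorname{Gal}}
\newcommand\tr{\operatorname{tr}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{notationconventions}{Notation and Conventions}

\begin{document}

\title[Normalized Belyi maps and the Galois action]{Normalized Belyi maps do not characterize the Galois action on dessins d'enfants}
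\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Belyi map $\P^1\to\P^1$ is \emph{normalized} if it permutes $\{0,1,\infty\}$. Every dessin of genus zero comes from such a map. Each one defined over $\Q$ gives a ``new-type'' relation on the image of the absolute Galois group in $\Out(\widehat F_2)$. We prove that all of these relations together do not cut out the Galois group. We also determine what they say about a typical dessin: for almost every dessin, its orbit under the group they define consists of all dessins with the same valency list and monodromy group. No restriction is placed on the degrees, monodromy groups or primes of bad reduction of the maps.
\end{abstract}

\maketitle

\section{Introduction}

Grothendieck's program \cite{Esquisse} asks for a combinatorial description of $\GQ=\Gal(\Qbar/\Q)$ through its action on $\widehat F_2=\pi_1(\P^1\setminus\{0,1,\infty\})$, or equivalently on dessins d'enfants. One would like equations for the image of $\GQ$ in $\Out(\widehat F_2)$ and invariants that separate its orbits. The Belyi-extending maps of Ellenberg \cite{Ell} and Wood \cite{Wood} supply both. These are the Belyi maps $\beta\in\Q(t)$ that send $\{0,1,\infty\}$ into itself. Composition with $\beta$ commutes with the Galois action. This turns old invariants into new ones, and it yields the new-type relations of \cite{NS,NT,Nakamura}. In view of Belyi's theorem one may hope that relations of this kind, taken in sufficient number, characterize $\GQ$.

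We settle this question, in the negative, for the family of all maps that permute $\{0,1,\infty\}$. We call these maps \emph{normalized}. The family is large. Choosing a vertex of each color and a face makes any dessin of genus zero into a normalized map. Let $\cB\supset\GQ$ be the group defined by the corresponding relations. We show that for almost every dessin $\Gamma$, the $\cB$-orbit of $\Gamma$ consists of \emph{all} dessins with the valency list and monodromy group of $\Gamma$. This is already true for the subgroup of $\cB$ that fixes every dessin of genus zero, which contains no nontrivial element of $\GQ$. It follows that no invariant whose Galois invariance rests only on these relations and on the branch cycle lemma can be complete. The precise statements are in Section~\ref{statements}. Belyi-extending maps that identify two of the points $0,1,\infty$ are not covered; see Section~\ref{further}.

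The known positive results of this kind use varieties of dimension at least two. Pop \cite{Pop} and Pop and Topaz \cite{PT} recover $\GQ$ from diagrams of such varieties. Tsujimura \cite{Tsujimura} and Hoshi, Mochizuki and Tsujimura \cite{HMT} use Belyi maps inside the Grothendieck--Teichm\"uller group, where the pentagon relation is available. On the negative side, the closest work is that of Singh \cite{Singh}. For a dessin with alternating or symmetric monodromy he computes, under a mild hypothesis, the order of the monodromy group of its composite with a Belyi-extending map. He shows that these orders fail to separate certain orbits. Our problem is to produce a single automorphism of $\widehat F_2$ satisfying infinitely many relations at once.

The idea is to replace $\Gamma$ by another dessin $\Gamma'$ everywhere that the relations force us to, and nowhere else. In Section~\ref{follow} we show that these instructions never conflict. The main tool there is an isoperimetric argument on the sheets of a rational function. In Section~\ref{construct} we carry out all the replacements simultaneously.

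\section{Brief Review of Background and Definitions}

\subsection{Dessins and New-type Relations}

\begin{notationconventions}
Let $k=\Qbar$, let $\Omega$ be an algebraic closure of a rational function field over $k$, and let $\cG=\Aut(\Omega/k)$. A \emph{function} is an element of $\Omega\setminus k$. For a function $u$, put $G_u=\Gal(\Omega/k(u))$. Let $\Omega_u$ be the maximal extension of $k(u)$ unramified outside $u=0,1,\infty$, and put $K_u=\Gal(\Omega/\Omega_u)$. A \emph{place} $w$ is a nontrivial place of $\Omega/k$. We use the same letter for a corresponding valuation and write $T_w\subset\cG$ for its stabilizer. The symbol $u-\infty$ means $1/u$. Subgroups of profinite groups are closed and homomorphisms between them are continuous. Generators of inertia groups are normalized by a fixed generator of $\widehat\Z(1)$.

We identify $G_u/K_u$, up to inner automorphisms, with
\[
\Pi=\langle\gamma_0,\gamma_1,\gamma_\infty\mid\gamma_0\gamma_1\gamma_\infty=1\rangle\cong\widehat F_2 .
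\]
A dessin is a finite transitive $\Pi$-set. It is given by a surjection $\rho\colon\Pi\to G$ onto its monodromy group, and we put $g_i=\rho(\gamma_i)$. The valency list is the triple of cycle types of the $g_i$. Automorphisms of $\Pi$ act on dessins by precomposition.
\end{notationconventions}

A \emph{normalized map} is a Belyi map $\beta\in k(t)$ that permutes $\{0,1,\infty\}$. We write $u'\succ u$ if $u=\beta(u')$ for such a $\beta$. Then $\Pi_\beta=G_{u'}/K_u$ is an open subgroup of $\Pi$. Filling in the extra punctures gives a surjection
\[
\phi_\beta\colon\Pi_\beta\to G_{u'}/K_{u'}\cong\Pi .
\]
We write $\beta(\Gamma)$ for the dessin obtained by composing the Belyi map of $\Gamma$ with $\beta$.

\begin{definition}
An outer automorphism of $\Pi$ \emph{satisfies the relation of $\beta$} if it has a representative $\sigma$ such that $\sigma(\Pi_\beta)=\Pi_\beta$ and $\phi_\beta\sigma$ is conjugate to $\sigma\phi_\beta$. Let $\cB$ be the group of outer automorphisms that satisfy the relation of every normalized $\beta\in\Q(t)$ and, for some $\lambda\in\widehat\Z^\times$, send each $\gamma_i$ to a conjugate of $\gamma_i^\lambda$.
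\end{definition}

The relation implies that $\sigma$ commutes with $\Gamma\mapsto\beta(\Gamma)$. By functoriality of the fundamental group, $\GQ\subset\cB$. The six automorphisms of $(\P^1,\{0,1,\infty\})$ are normalized maps, so the usual $S_3$-symmetry is among the relations.

\subsection{Statement of Results}\label{statements}

We use the following theorem, which rests on the classification of finite simple groups.

\begin{theorem}[Neftin and Zieve \cite{NZ}]\label{NZ}
There is a constant $\kappa$ such that the monodromy group of an indecomposable complex rational function of degree greater than $\kappa$ is one of the following: a solvable group; $A_n$ or $S_n$ acting on $n$ letters or on unordered pairs of letters; or a primitive subgroup of $S_n\wr C_2$ containing $A_n^2$, acting on the $n^2$ ordered pairs.
\end{theorem}

Fix such a $\kappa\ge2000$. An integer is \emph{smooth} if it has no prime factor greater than $\kappa$. Let $G$ be a finite nonabelian simple group or a symmetric group of degree at least $5$. Let $S$ be its socle and $\tilde S$ the universal central extension of $S$.

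\begin{definition}
A surjection $\rho\colon\Pi\to G$ is \emph{admissible} if
\begin{enumerate}
\item there are primes $p_0,p_1,p_\infty>\kappa$ such that $p_i$ divides the order of $g_j$ exactly when $i=j$, and
\item in case $S=A_d$, for each $i$ at most $d/100$ letters lie in cycles of $g_i$ of smooth length.
\end{enumerate}
A second surjection $\rho'\colon\Pi\to G$ is \emph{similar} to $\rho$ if $\rho'(\gamma_i)=h_ig_ih_i^{-1}$ with $h_i\in S$, and lifts $\tilde h_i\in\tilde S$ satisfy
\[
(\tilde h_0g_0\tilde h_0^{-1})(\tilde h_1g_1\tilde h_1^{-1})(\tilde h_\infty g_\infty\tilde h_\infty^{-1})=1\quad\text{in }\tilde S\rtimes G .
\]
\end{definition}

Thus similar triples have the same conjugacy classes and the same lifting invariant.

\begin{theorem}\label{main}
Let $\rho$ be admissible and let $\rho'$ be similar to $\rho$. There is an automorphism $\sigma$ of $\Pi$ such that
\begin{enumerate}
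\item $\sigma(\gamma_i)$ is conjugate to $\gamma_i$ for each $i$,
\item $\sigma$ fixes every dessin of genus zero and satisfies the relation of every normalized map, and
\item $\rho\sigma=\rho'$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{generic}
Choose $(g_0,g_1)\in S_d\times S_d$ uniformly at random. With probability tending to $1$ as $d\to\infty$, the pair defines an admissible dessin $\Gamma$ whose $\cB$-orbit is the set of all dessins with the same valency list and monodromy group.
\end{corollary}

\begin{corollary}\label{notgalois}
The group $\cB$ is strictly larger than $\GQ$, and some $\cB$-orbits of dessins contain more than one Galois orbit.
\end{corollary}

\subsection{The Subgroup Belonging to a Simple Quotient}

Let $H$ be a profinite group and let $\rho\colon H\to G$ have image containing $S$. A normal subgroup of $H$ with nontrivial image has image containing $S$. Since $[N,N']\subset N\cap N'$, such subgroups are closed under finite intersections. By compactness there is a smallest one, which we call $M(\rho)$. The next lemma is a form of Wielandt's results on perfect subnormal subgroups with a unique maximal normal subgroup \cite{Wielandt}.

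\begin{lemma}\label{head}
Put $M=M(\rho)$.
\begin{enumerate}
\item If $N$ is subnormal in $H$ and $\rho(N)\ne1$, then $M(\rho|_N)=M$.
\item $M$ is perfect, $\rho(M)=S$, and every proper normal subgroup of $M$ lies in $\ker\rho$.
\item Suppose $M$ is subnormal in a profinite group $H'$, and $K$ is a normal subgroup of $H'$ not containing $M$. Then every element of $H'$ that normalizes $MK$ normalizes $M$, and $K$ acts trivially on the quotient $S$ of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) we may assume that $N$ is normal. Then $M\subset N$, so $M(\rho|_N)\subset M$. Conjugation by $H$ preserves $N\cap\ker\rho$, so $M(\rho|_N)$ is normal in $H$ and equality holds. Applying (1) to the normal subgroups of $M$ gives (2).

In (3), the group $MK/K$ is a nontrivial quotient of $M$. So it has a unique simple quotient, which gives $\rho^*\colon MK\to S$. By (1), $M=M(\rho^*)$, and this is determined by $MK$ and $K$. Finally, $[M,K]\subset M\cap K\subset\ker\rho$.
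\end{proof}

\section{Following a Dessin through Normalized Maps}\label{follow}

In this section $\rho,\rho'\colon\Pi\to G$ are admissible with the same primes $p_i$. They need not be similar. For each function $x$ they give surjections $\rho_x,\rho'_x\colon G_x\to G$, defined up to conjugation. Put
\[
M_x=M(\rho_x),\qquad M'_x=M(\rho'_x),\qquad P_x=M_xM'_x .
\]
The group $P_x$ is perfect and normal in $G_x$, and $gP_xg^{-1}=P_{gx}$ for $g\in\cG$.

\begin{definition}
A set of functions is \emph{independent} if $P_y\subset\ker\rho_x\cap\ker\rho'_x$ for all distinct members $x,y$.
\end{definition}

Our goal is the following. The set $\cA_u$ will list the copies of $\rho$ that have to be replaced inside $G_u$.

\begin{proposition}\label{active}
There are independent sets $\cA_u$, one for each function $u$, such that
\begin{enumerate}
\item $u\in\cA_u$, and $g\cA_u=\cA_{gu}$ for $g\in\cG$;
\item if $u'\succ u$, then $\cA_{u'}\subset\cA_u$, and $P_x\subset G_{u'}$ for all $x\in\cA_u$;
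\item if $u'\succ u$ and $x\in\cA_u\setminus\cA_{u'}$, then $P_x\subset K_{u'}$.
\end{enumerate}
\end{proposition}

\subsection{An Isoperimetric Bound}

A cover of the $u$-line may have a component of its pullback to the $u'$-line that is a dessin, without itself factoring through the $u'$-line. The next lemma bounds how far it can be from factoring. The averaging argument in its second step is that of Babai and Szegedy \cite{BS} and of Coulhon and Saloff-Coste \cite{CS}.

\begin{lemma}\label{iso}
Let $u'\succ u$. Let $H_1\subset G_u$ be open, and let $\psi$ be a homomorphism from $H_1$ to a finite group with $K_{u'}\subset\ker\psi$. Suppose that over each of $u=0,1,\infty$ there is a place $w$ with $|\psi(T_w\cap H_1)|\ge7$. Then $[H_1:H_1\cap G_{u'}]\le2000$.
\end{lemma}

\begin{proof}
Put $H_2=G_{u'}$. Let $D$ and $C$ be the curves belonging to $H_1$ and $H_1\cap H_2$. Let $a$ be the degree of $C\to D$ and let $b$ be the degree of the Belyi map $u'\colon C\to\P^1$. Suppose $a>2000$.

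Let $Y\to D$ be the Galois cover defined by $\psi$. By Riemann--Hurwitz, $2g(Y)-2\ge\frac12\deg(Y/D)$. Let $YC$ be the compositum, of degree $m$ over $C$. Then $2g(YC)-2\ge am/2$. Since $u'$ is a Belyi map on $YC$, also $2g(YC)-2\le bm$. So $a\le2b$, and the ramification indices $e$ of $C\to D$ satisfy
\begin{equation}\label{RH}
\sum(e-1)=2g(C)-2-a(2g(D)-2)\le b+2a\le5b .
\end{equation}

The group $A=\langle H_1,H_2\rangle$ is $G_v$ for some $k(u)\subset k(v)\subset k(u')$. Divide by an open normal subgroup of $A$ contained in $H_2\cap\ker\psi$, so that all groups are finite. Put $n=[A:H_2]\ge a$, and put $\mu(L)=|L|/|H_2|$ for $L\subset A$. Let $\gamma\in A$ generate an inertia group. The cycles of $\gamma$ on $A/H_2$ correspond to the points of the $u'$-line in one fiber over the $v$-line. Call a cycle \emph{marked} if its point is $0$, $1$ or $\infty$. At most $18$ cosets lie in marked cycles of length at most $6$. If $gH_2$ lies in an unmarked cycle of length $r$, then
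\begin{equation}\label{unmarked}
g^{-1}\gamma^{r}g\in K_{u'}\subset\ker\psi\subset H_1 .
\end{equation}
Let $L_j$ be the set of $g\in A$ for which the cycle of $gH_j$ has length greater than $6$. Put $\ell(g)=\mu(L_2\triangle L_2g)$. Then $\ell(gg')\le\ell(g)+\ell(g')$, and $\ell$ vanishes on $H_2$.

\emph{Step 1: $\ell\le156$ on $H_1$.} By \eqref{unmarked}, $\mu(L_1\setminus L_2)\le18$. The set $L_2\setminus L_1$ is a union of double cosets $\langle\gamma\rangle g(H_1\cap H_2)$, that is, of points of $C$. At each of these points $e\ge2$, and the double coset has measure at most $6e/b\le12(e-1)/b$. By \eqref{RH}, $\mu(L_2\setminus L_1)\le60$. As $L_1$ is invariant under $H_1$ on the right, the claim follows.

\emph{Step 2: $L_2$ or its complement has measure at most $312$.} Let $L$ be the smaller of the two, and suppose that $s=\mu(L)>0$. Join $gH_2$ to $g'H_2$ when $g^{-1}g'\in H_2H_1H_2$. This graph is connected, and every ball of radius one has at least $a$ vertices. Taking every third vertex on a geodesic shows that the ball of radius $3j+1$ about $H_2$ has at least $\min(n,(j+1)a)$ vertices. Take $j=\lfloor2s/a\rfloor$. The ball, viewed as a subset of $A$, then has at least $2|L|$ elements. Since $\sum_{g\in A}|L\cap Lg|=|L|^2$, it contains a $g$ with $|L\cap Lg|\le|L|/2$. Hence
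\[
s\le\ell(g)\le156(6s/a+1)\le s/2+156 .
\]

\emph{Step 3.} Let $\gamma$ belong to one of the three places in the hypothesis. By \eqref{unmarked}, each of the $a$ cosets $hH_2$ with $h\in H_1$ lies in a marked cycle or in a cycle of length at least $7$. So $\mu(L_2)\ge a-18$, and by Step 2 the complement of $L_2$ has measure at most $312$. Thus $\gamma$ has at most $312+n/7$ cycles. The three places lie over distinct points of the $v$-line, and three fibers of a rational function of degree $n$ contain at least $n+2$ points in all. Therefore $n+2\le936+3n/7$, which contradicts $n>2000$.
\end{proof}

\subsection{Moving between Levels}

\begin{definition}
Let $\cT_u$ be the set of functions $x\in\Omega_u$ with the following properties.
\begin{itemize}
\item[(a)] There are a permutation $\pi$ of $\{0,1,\infty\}$ and positive rational numbers $s_i$ such that, at every place with $x(w)=i\in\{0,1,\infty\}$, we have $u(w)=\pi(i)$ and $w(x-i)=s_i\,w(u-\pi(i))$.
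\item[(b)] All ramification indices of $k(x,u)/k(x)$ are smooth.
\item[(c)] $M_x$ and $M'_x$ are subnormal subgroups of $G_u$.
\item[(d)] The normalizer in $G_u$ of each of $M_x$ and $M'_x$ is $G_u\cap G_x$.
\end{itemize}
\end{definition}

Clearly $u\in\cT_u$. If $x\in\Omega_u$ satisfies (a), then $\Omega_x\subset\Omega_u$. The arguments below apply equally to $\rho$ and $\rho'$, and we write them for $\rho$.

\begin{lemma}\label{unique}
If $x$ and $x'$ satisfy {\rm(a)} for the same $u$, and they take each of the values $0,1,\infty$ at the same places, then $x=x'$.
\end{lemma}

\begin{proof}
Work on a curve carrying both functions. The fibers of $x'$ over $0,1,\infty$ are rational multiples of the corresponding fibers of $x$. Comparing degrees shows that the three multiples are the same number $r$. So $dx'/x'=r\,dx/x$ and $dx'/(1-x')=r\,dx/(1-x)$. Dividing gives $x'=x$.
\end{proof}

The next lemma keeps $M_x$ away from the monodromy of the normalized maps themselves.

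\begin{lemma}\label{away}
Let $u'\succ u$.
\begin{enumerate}
\item If $x\in\cT_{u'}$, then $M_x$ is subnormal in $G_u$.
\item If $x\in\cT_u$, then $M_x\subset G_{u'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a maximal chain of fields between $k(u)$ and $k(u')$, and let $k(v)\subset k(v')$ be one step. Let $R$ be its monodromy group, a quotient of $G_v$, and let $R_1$ be the image of $G_{v'}$. By induction along the chain, it is enough to show that the image $\bar M$ of $M_x$ in $R$ is trivial. Here we assume in (1) that $M_x$ is subnormal in $G_{v'}$, and in (2) that it is subnormal in $G_v$.

Suppose $\bar M\ne1$. It is perfect, has $S$ as its only simple quotient, and is subnormal in $R_1$ or $R$ respectively. Since $p_0$ divides $|S|$, Theorem~\ref{NZ} applies. It shows that $\bar M\cong S$ is an alternating group $A_d$ acting naturally on $d$ of the $n$ letters, in one coordinate in the wreath product case. In (1) we have $d\in\{n-1,n-2\}$, and in (2) we have $d=n$.

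We use the following count. A permutation fixing at most $n/50$ letters fixes at most a tenth of the letters, of the unordered pairs, and of the ordered pairs on one coordinate of which it acts. If a power of $\gamma^{60}$ fixes at most a tenth of $N$ points, then $\gamma$ has at most $N/10+N/7<N/4$ cycles on them.

For (1), take a place with $x(w)=i$, and let $\gamma$ generate $T_w\cap G_v$. Let $\gamma^r$ generate $T_w\cap G_v\cap G_x$. Then $\gamma^{60r}$ normalizes $\bar M$. By (b) it acts on the $d$ letters as a conjugate of $g_i^{60m}$ with $m$ smooth. By admissibility it fixes at most $d/100+2\le n/50$ letters. Thus the fiber of $v'\mapsto v$ over $v(w)$ has fewer points than a quarter of the degree. By (a) the three values of $i$ give three distinct fibers. This contradicts Riemann--Hurwitz.

For (2), let $Y_1$ and $Y_2$ be the covers of the $x$-line given by the action of $\rho_x$ on letters and on unordered pairs. By the count above, $2g(Y_j)-2\ge d/4\ge4$. If $R$ is $A_n$ or $S_n$, then $G_v$ normalizes $M_x$ by Lemma~\ref{head}(3), so $x\in k(v)$ by (d). The map $G_v\to R\subset\Aut(S)$ is then $\rho_x$. So the $v'$-line covers $Y_1$ or $Y_2$, which is impossible.

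In the wreath product case put $R^*=R\cap(S_n\times S_n)$. The same argument shows that the preimage of $R^*$ fixes $x$. It also shows that the double cover $W$ of the $v'$-line belonging to $R_1\cap R^*$ maps to $Y_1$, with degree at least $n$. So $2g(W)-2\ge4n$. On the other hand, the branch points of the double cover are the cycles of odd length of the inertia generators outside $R^*$. Such a generator is conjugate to a map $(i,j)\mapsto(cj,i)$ with $c\in S_n$. It has at most one odd cycle for each cycle of $c$, and so at most $n$ odd cycles. Hence it contributes at least $(n^2-n)/2$ to the total ramification $2n^2-2$, and there are at most four such generators. This gives $2g(W)-2\le4n-4$, a contradiction.
\end{proof}

\begin{lemma}\label{move}
Let $u'\succ u$.
\begin{enumerate}
\item $\cT_{u'}\subset\cT_u$.
\item If $x\in\cT_u$ and $P_x\not\subset K_{u'}$, then $x\in\cT_{u'}$.
\end{enumerate}
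\end{lemma}

\begin{proof}
In both parts let $H$ be the normalizer of $M_x$ in $G_u$, and let $\psi\colon H\to\Aut(S)$ be its action on the simple quotient of $M_x$. On $G_u\cap G_x$ this action is $\rho_x$.

(1) Let $x\in\cT_{u'}$. Properties (a) and (b) pass to $u$, and Lemma~\ref{away}(1) gives (c). Since $\Omega_x\subset\Omega_{u'}$, we have $K_{u'}\subset\ker\psi$. By (a) and (b), Lemma~\ref{iso} applies. So $H\cap G_{u'}=G_x\cap G_{u'}$ has index at most $\kappa$ in $H$. Together with (b), this gives
\begin{equation}\label{detect}
x(w)=i\quad\Longleftrightarrow\quad p_i\text{ divides }|\psi(T_w\cap H)| .
\end{equation}
The condition on the right is invariant under $H$. For $h\in H$, Lemma~\ref{unique} now gives $hx=x$. This is (d).

(2) We may suppose that $M_x\not\subset K_{u'}$. By Lemma~\ref{away}(2), properties (c) and (d) pass to $u'$. By Lemma~\ref{head}(3), $K_{u'}\subset\ker\psi\subset G_x$, so $x\in\Omega_{u'}$. Lemma~\ref{iso} gives $[k(x,u'):k(x,u)]\le\kappa$, so (b) holds for $u'$. If $x(w)=i$, it follows that $\psi(T_w\cap G_x\cap G_{u'})\ne1$. Hence $u'(w)\in\{0,1,\infty\}$. As $u=\beta(u')$ with $\beta$ injective on this set, $u'(w)$ depends only on $i$. This gives (a).
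\end{proof}

\begin{proof}[Proof of Proposition~\ref{active}]
Let $\cA_u$ be the set of $x\in\cT_u$ that are fixed by $P_y$ for every $y\in\cT_u$. Property (1) is clear. Let $u'\succ u$. For $y\in\cT_u$, Lemma~\ref{move} says that either $y\in\cT_{u'}$ or $P_y$ fixes $\Omega_{u'}$ pointwise. It follows that $\cA_{u'}=\cA_u\cap\cT_{u'}$. Properties (2) and (3) now follow from Lemmas~\ref{away} and \ref{move}.

For independence, let $x,y\in\cA_u$ and suppose that $\rho_x(M_y)\ne1$. The cases involving $\rho'$ are the same. Both $M_x$ and $M_y$ are normal in $G_x\cap G_y$. So $M_x\subset M_y$ by Lemma~\ref{head}(1). The perfect group $M_y$ has image $S$ under $\rho_x$, so $M_y\cap\ker\rho_x$ is its unique maximal normal subgroup. This does not contain $M_x$, so $M_x=M_y$. By (b) and (d), the equivalence \eqref{detect} holds for both $x$ and $y$. Lemma~\ref{unique} gives $x=y$.
\end{proof}

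\section{Construction of the Automorphisms}\label{construct}

We use Douady's theorem \cite{Douady} that the absolute Galois group of a function field of one variable over $k$ is free profinite of countably infinite rank. In particular, every finite embedding problem for it has a surjective solution.

\subsection{Lifting with Prescribed Inertia}

The following lemma says that the only obstruction to lifting is central. Its counting step is a form of Turaev's formula \cite{Turaev}, which Singh \cite[Theorem C]{Singh} applied to three branch points. Its last step is the argument of \cite[Proposition I.2]{Schneps2}.

\begin{lemma}\label{lift}
Let $H=\Gal(\Omega/k(X))$ for a smooth projective curve $X$, let $K$ be a normal subgroup, and let $\theta\colon H\to H/K$ be a surjection. For each point of $X$ choose an inertia generator $\tau\in H$ and an element $h_\tau\in H$. Suppose $\theta$ lifts to a homomorphism $H\to H/[K,H]$ that sends each $\tau$ to $h_\tau\tau h_\tau^{-1}$. Then $\theta$ lifts to an automorphism $\alpha$ of $H$ with $\alpha(\tau)=h'_\tau\tau h_\tau'^{-1}$ for some $h'_\tau\in Kh_\tau$.
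\end{lemma}

\begin{proof}
Let $E$ be a finite quotient of $H$, let $N$ be the image of $K$, and put $Q=E/N$. We first lift the map $H\to Q$ induced by $\theta$ to $E$, with the required behavior on inertia.

Choose a Schur cover $\tilde Q\to Q$, and lift the projection $H\to Q$ to $q\colon H\to\tilde Q$. Since $q$ kills $[K,H]$, composing it with the given lift of $\theta$ yields $q'\colon H\to\tilde Q$. Put $\tilde E=E\times_Q\tilde Q$, an extension of $\tilde Q$ by $N$. The evident map $H\to\tilde E$ lifts $q$. Both it and $q'$ factor through
\[
\pi_1(X\setminus B)=\Big\langle a_j,b_j,c_i\ \Big|\ \prod[a_j,b_j]\prod c_i=1\Big\rangle
\]
for some finite nonempty $B$. Choose lifts $\mathbf a_j,\mathbf b_j\in\tilde E$ of $q'(a_j),q'(b_j)$. Choose a lift $\mathbf c_i$ of $q'(c_i)$ in the $N$-conjugacy class prescribed by the corresponding $h_\tau$. It is conjugate in $\tilde E$ to the image of $c_i$. Put
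\[
U_j=\sum_{a\in N\mathbf a_j,\ b\in N\mathbf b_j}aba^{-1}b^{-1},\qquad Z_i=\sum_{\nu\in N}\nu\mathbf c_i\nu^{-1},\qquad z=\prod U_j\prod Z_i\in\C[N].
\]
A suitable lift of $q'$ to $\tilde E$ exists if the coefficient of $1$ in $z$ is nonzero. This coefficient is $|N|^{-1}\sum_\chi\chi(1)\chi(z)$, summed over the irreducible characters of $N$.

Let $\epsilon_\chi$ be the central idempotent of $\chi$. If $Z$ is supported on a coset $Nc$ and commutes with $N$, then $\epsilon_\chi Z=0$ unless $c$ fixes $\chi$. Apply this to $Z_i$, and to the inner sums $\sum_aaba^{-1}$ and $\sum_bba^{-1}b^{-1}$ in $U_j$. We find that $\epsilon_\chi Z_i=0$ unless $\mathbf c_i$ fixes $\chi$, and that $\epsilon_\chi U_j=0$ unless $\mathbf a_j$ and $\mathbf b_j$ both fix $\chi$. As $\theta$ is surjective, only $E$-invariant characters contribute.

An invariant $\chi$ extends to a representation $V$ of $\tilde E$, because its obstruction in $H^2(Q,\C^\times)$ dies on $\tilde Q$. Schur orthogonality gives the scalars
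\[
V(U_j)=\big(|N|/\chi(1)\big)^2,\qquad V(Z_i)=|N|\tr V(\mathbf c_i)/\chi(1).
\]
So the coefficient depends only on the $\tilde E$-conjugacy classes of the $\mathbf c_i$. It therefore equals the corresponding coefficient for $q$, which is positive because $q$ has a lift.

For each $E$ there are only finitely many lifts with the required behavior on inertia. By compactness we obtain an endomorphism $\alpha$ of $H$. It induces an endomorphism of each $\pi_1(X\setminus B)$. Suppose that the image lies in the subgroup belonging to a connected cover $X'$. The elements $\alpha(c_i)$ are loops around unramified punctures of $X'$, one over each point of $B$, and their sum in $H_1(X',\widehat\Z)$ is zero. So these are all the punctures of $X'$, and $X'$ has degree one. Thus $\alpha$ is surjective, hence bijective, on each of the finitely generated groups $\pi_1(X\setminus B)$. It is therefore an automorphism of $H$.
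\end{proof}

\subsection{Several Replacements at Once}

From now on $\rho$ and $\rho'$ are as in Theorem~\ref{main}. For a finite nonempty independent set $I$, let $G_I\subset\cG$ be its stabilizer and $G_I^0$ its pointwise stabilizer. Both are absolute Galois groups of function fields. The groups $P_x$ with $x\in I$ are normal in $G_I^0$, and their product $P_I$ is perfect and normal in $G_I$. Inertia groups inject into the abelianization of $G_I$, so $P_I$ acts freely on places.

The next proof uses two standard devices: Moore's filling argument for simplicial groups, and the description of Brunnian words by commutators (see \cite{Wu}).

\begin{lemma}\label{CRT}
Put $H=G_I^0$ and $K=\bigcap_{x\in I}P_x$.
\begin{enumerate}
\item If elements $a_x\in H$ satisfy $a_x\equiv a_y\bmod P_xP_y$ for all $x,y\in I$, then some $a\in H$ satisfies $a\equiv a_x\bmod P_x$ for all $x$.
\item $[K,H]=K$.
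\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to verify both conclusions in each finite quotient $E$ of $H$ through which all $\rho_x,\rho'_x$ factor. Let $E_x$ be the image of $P_x$. Let $\hat E$ be the free profinite product of $E$ and all the $E_x$, with its natural map to $E$. Since $\hat E$ is finitely generated and $H$ is free of infinite rank, $H\to E$ lifts to a surjection $f\colon H\to\hat E$. Let $r_x$ be the endomorphism of $\hat E$ that kills $E_x$ and fixes the other free factors. The $r_x$ are commuting idempotents, and $N_x=\ker r_x$ maps onto $E_x$. By the minimality of $M_x$ and $M'_x$ we have $f(P_x)\subset N_x$.

(1) We have $r_xr_yf(a_x)=r_xr_yf(a_y)$. Start with $b=1$, and for each $x$ in turn replace $b$ by $b\,r_x(b^{-1}f(a_x))$. This achieves $r_xb=r_xf(a_x)$ and preserves the equalities already achieved. The image of the final $b$ is a solution in $E$.

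(2) For nonempty $J\subset I$, let $C_J$ be the product of the left-normed commutator subgroups $[N_{x_1},\dots,N_{x_m}]$ over all orderings of $J$. We claim that $r_y$ is the identity on $C_J$ modulo $C_{J\cup\{y\}}$ whenever $y\notin J$. For $J=\{x\}$ this is clear on the conjugates of $E_x$, which generate $N_x$. In general, consider a generator $[a,b]$ with $a\in C_{J\setminus\{x\}}$ and $b\in N_x$. By induction $r_y$ changes $a$ by an element that centralizes $N_x$ modulo $C_{J\cup\{y\}}$. It changes $b$ by an element of $[N_x,N_y]$, which centralizes $C_{J\setminus\{x\}}$ modulo $C_{J\cup\{y\}}$ by the three subgroups lemma. The claim follows. Applying it repeatedly gives $\bigcap N_x=C_I$.

Thus the image of $K$ in $E$ lies in a product of groups $[X,E_x]$, where $X$ is a commutator of the other $E_y$. Since $E_x$ is perfect, the three subgroups lemma gives $[X,E_x]=[[X,E_x],E_x]$. The group $[X,E_x]$ lies in the image of $K$, so the right side lies in the image of $[K,H]$. (If $|I|=1$, then $K$ is itself perfect.)
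\end{proof}

There is no invariant order in which to perform the replacements at the members of $I$. So we build them into one symmetric system.

\begin{proposition}\label{system}
For each finite independent set $I$ there is a map $\sigma_I$ from $\cG$ to $\cG$, and from places to places, with the following properties.
\begin{itemize}
\item[(A)] $\sigma_I(hg)=\sigma_{gI}(h)\sigma_I(g)$ and $\sigma_{gI}(gw)=\sigma_I(g)\sigma_I(w)$.
\item[(B)] $\sigma_\emptyset$ is the identity. For $x\in I$ and $J=I\setminus\{x\}$, we have $\sigma_I(g)\in\sigma_J(g)P_x$ and $\sigma_I(w)\in P_x\sigma_J(w)$.
\item[(C)] For $I\neq\emptyset$, $\sigma_I$ restricts to a continuous automorphism of $G_I$.
\item[(D)] $\rho_x\sigma_{\{x\}}$ is conjugate to $\rho'_x$.
\end{itemize}
\end{proposition}

Note that (A) and (B) give $\sigma_I(w)=hw$ for a unique $h\in P_I$, and that $\sigma_I(\tau)=h\tau h^{-1}$ for $\tau\in T_w\cap G_I$. Indeed, both sides fix $hw$ and they agree modulo $P_I$.

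\begin{proof}
We use induction on $|I|$ and treat one $\cG$-orbit at a time. For a representative $I$ we will use Lemma~\ref{lift} to construct an automorphism $\alpha$ of $G_I$. If $w$ is the place of a chosen inertia generator $\tau$, we put $\sigma_I(gw)=\alpha(g)h'_\tau w$ for $g\in G_I$. For each $I'$ in the orbit we will choose $g_{I'}$ with $g_{I'}I=I'$ and an element $s_{I'}\in g_{I'}P_I$, with $g_I=s_I=1$. We then set
\[
\sigma_{I'}(g)=s_{gI'}\,\alpha(g_{gI'}^{-1}\,g\,g_{I'})\,s_{I'}^{-1},\qquad\sigma_{I'}(w)=s_{I'}\sigma_I(g_{I'}^{-1}w).
\]
These formulas give (A) and (C).

Suppose $I=\{x\}$. Put $K=P_x\cap\ker\rho_x$, so that $G_x/K=(G_x/P_x)\times_{G/S}G$. The projection to $G_x/P_x$ and $\rho'_x$ define a surjection $\theta\colon G_x\to G_x/K$. The group $P_x/[K,G_x]$ is a perfect central extension of $S$. It is therefore a quotient of $\tilde S$, and $G_x$ acts on it through $\rho_x$. Similarity says that $\gamma_i\mapsto\tilde h_ig_i\tilde h_i^{-1}$ defines a homomorphism $\Pi\to\tilde S\rtimes G$. Write it as $g\mapsto c(g)\rho(g)$ with $c(g)\in\tilde S$. Then $g\mapsto c(g)g$ lifts $\theta$ to $G_x/[K,G_x]$, and it conjugates each inertia generator by an element of $P_x$. Lemma~\ref{lift} gives $\alpha$. With $s_{I'}=g_{I'}$, properties (B) and (D) hold.

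Now suppose $|I|\ge2$, and put $K=\bigcap_{x\in I}P_x$. For $g\in\cG$, the elements $g^{-1}\sigma_{I\setminus\{x\}}(g)\in P_I$ satisfy the hypothesis of Lemma~\ref{CRT}(1), by (B) for smaller sets. So the conditions (B) for $I$ determine a unique coset $\bar\sigma_I(g)$ of $K$. Since $P_I$ acts freely on places, they likewise determine a unique $K$-orbit $\bar\sigma_I(w)=Kh_ww$, with $h_w\in P_I$. By uniqueness, these cosets and orbits satisfy (A), as $I$ ranges over its orbit. In particular $\bar\sigma_I$ restricts to a homomorphism $\theta\colon G_I\to G_I/K$, and $\theta(\tau)=h_w\tau h_w^{-1}K$ for $\tau\in T_w\cap G_I$.

We check that $\theta$ is continuous and surjective. For $J\subsetneq I$, the map $\sigma_J$ is the identity modulo $P_J$, so it restricts to an automorphism of $G_I^0$. If $y\in I\setminus J$, independence shows that this automorphism preserves $\rho_y$ and $\rho'_y$, and hence $P_y$. If $y\in J$, it agrees with $\sigma_{J\setminus\{y\}}$ modulo $P_y$, so it again preserves $P_y$. The $\sigma_{I\setminus\{x\}}$ therefore induce automorphisms of the groups $G_I^0/P_x$ that agree on the quotients $G_I^0/P_xP_y$. By Lemma~\ref{CRT}(1) they define an automorphism of $G_I^0/K$, and this is the map induced by $\theta$. As $\theta$ is the identity modulo $P_I$, it is surjective.

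By Lemma~\ref{CRT}(2), $[K,G_I]=K$. So Lemma~\ref{lift} applies and gives $\alpha$. Choose $s_{I'}\in\bar\sigma_I(g_{I'})$. Then each $\sigma_{I'}$ lifts $\bar\sigma_{I'}$, which is (B).
\end{proof}

\subsection{Proofs of the Main Results}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $u$ be a function. An open normal subgroup $V\subset G_u$ contains $P_x$ for all but finitely many $x\in\cA_u$. Indeed, suppose that $M_x$ and $M_y$ have the same nontrivial image in $G_u/V$. Then $[M_x,M_y]$ has this image too. Since $M_x\cap V\subset\ker\rho_x$, we get $\rho_x([M_x,M_y])\ne1$, and independence gives $x=y$. The same applies to the $M'_x$.

Let $I$ run through the finite $G_u$-stable subsets of $\cA_u$. These exhaust $\cA_u$, and $P_I\subset G_u\subset G_I$. By (B), the restrictions $\sigma_I|_{G_u}$ converge uniformly to an endomorphism $\sigma^u$ of $G_u$. It preserves the conjugacy class of every inertia generator. By the last step in the proof of Lemma~\ref{lift}, it induces an automorphism $\sigma$ of $\Pi=G_u/K_u$, which satisfies (1). By independence and (D), $\rho\sigma$ is conjugate to $\rho'$.

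Let $u=\beta(u')$ with $\beta$ normalized. By Proposition~\ref{active}(2), $\sigma$ preserves $\Pi_\beta$. In particular it fixes every dessin of genus zero. By Proposition~\ref{active}(3) and (B), $\sigma_I$ and $\sigma_{I\cap\cA_{u'}}$ agree on $G_{u'}$ modulo $K_{u'}$. Hence so do $\sigma^u$ and $\sigma^{u'}$.

Choose $g\in\cG$ with $gu=u'$, so that $\phi_\beta$ is induced by $h\mapsto g^{-1}hg$. Write $\sigma_I(g)=gc_I$ with $c_I\in P_I$. By (B) the $c_I$ converge to some $c\in G_u$. By (A),
\[
\sigma^{u'}(ghg^{-1})=gc\,\sigma^u(h)\,c^{-1}g^{-1}\qquad(h\in G_u).
\]
So $\phi_\beta\sigma$ is the conjugate of $\sigma\phi_\beta$ by $c$, which proves (2). Composing $\sigma$ with an inner automorphism gives (3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{generic}]
Any two of $g_0,g_1,g_\infty$ are independent and uniform. By Dixon's theorem \cite{Dixon}, they generate $A_d$ or $S_d$ with probability tending to $1$. The length of the cycle through a given letter is uniform on $\{1,\dots,d\}$. So the expected number of letters in cycles of smooth length is $o(d)$. Also, with probability tending to $1$, the largest prime factor $p_i$ of the order of $g_i$ exceeds $\log^2d$. A given prime $p$ divides the order of a random permutation with probability at most $(1+\log d)/p$. Hence $\rho$ is admissible with probability tending to $1$. With probability tending to $1$, each $g_i$ also has a cycle $c_i$ of even length.

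Let $\rho'$ have the same valency list and monodromy group. We show that an $S_d$-conjugate of $\rho'$ is similar to $\rho$. Write $\rho'(\gamma_i)=h_ig_ih_i^{-1}$. Since $c_i$ is odd and commutes with $g_i$, we may take all $h_i$ even. Work in a double cover of $S_d$ containing $\tilde A_d$, and choose lifts $\tilde g_i$ with product $1$. Put $\delta=\prod\tilde h_i\tilde g_i\tilde h_i^{-1}=\pm1$. If $\delta=1$, we are done. Otherwise replace each $h_i$ by $h_ic_i$. Lifts of disjoint permutations anticommute exactly when both are odd, so this changes $\delta$ by one sign for each even $g_i$. There are one or three of these, so now $\delta=1$. Conjugating $\rho'$ by a transposition makes all $h_i$ even again and leaves $\delta$ unchanged.

By Theorem~\ref{main} the two dessins lie in one $\cB$-orbit. Conversely, $\cB$ preserves valency lists and monodromy groups.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{notgalois}]
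For large $d$, the preceding proof applies to at least $d!/2$ dessins, while there are only $e^{O(\sqrt d)}$ valency lists. So we can choose distinct admissible dessins $\Gamma,\Gamma'$ and an automorphism $\sigma$ as in Theorem~\ref{main} carrying $\Gamma$ to $\Gamma'$. Lenstra's proof that $\GQ$ acts faithfully on trees \cite{Schneps1} gives a tree whose field of moduli contains that of $\Gamma$. Let $\beta$ be a normalized map for this tree. Then $\sigma$ carries $\beta(\Gamma)$ to $\beta(\Gamma')$.

Suppose that $\tau\in\GQ$ does the same. Then there are functions $x,x'$ with $\beta^\tau(x)=\beta(x')=u$, and a field $F\subset\Omega$ such that $F/k(x)$ is $\tau\Gamma$ and $F/k(x')$ is $\Gamma'$. Apply Proposition~\ref{active} to the pair $\tau\Gamma,\Gamma'$. Both $x$ and $x'$ lie in $\cA_u$, and $P_x$ acts nontrivially on $F$. Independence forces $x=x'$. Hence $\beta^\tau=\beta$ and $\tau\Gamma=\Gamma'$. But $\beta^\tau=\beta$ implies $\tau\Gamma=\Gamma$, a contradiction.
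\end{proof}

\section{Directions for Further Research}\label{further}

We have not decided whether the relations of \emph{all} Belyi-extending maps characterize $\GQ$. The remaining maps are those that identify two of the points $0,1,\infty$, such as the cartographic map $4t(1-t)$ and the quotient by $S_3$. The automorphisms constructed here need not satisfy their relations.

Section~\ref{construct} uses only Proposition~\ref{active}, so the problem is to extend that proposition. Injectivity on $\{0,1,\infty\}$ enters its proof in two ways. It provides the three distinct fibers in Lemmas~\ref{iso} and \ref{away}. It also keeps the ratios $s_i$ in (a) constant, which lets a finite cover determine the function $x$. Without it, a dessin can be moved by Hecke correspondences of levels $2$ and $3$, and these ratios vary from place to place. A substitute for Lemma~\ref{unique} in that setting appears to be the main thing that is missing.

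\begin{thebibliography}{99}

\bibitem{BS} L. Babai and M. Szegedy, \emph{Local expansion of symmetrical graphs}, Combin. Probab. Comput. \textbf{1} (1992).

\bibitem{CS} T. Coulhon and L. Saloff-Coste, \emph{Isop\'erim\'etrie pour les groupes et les vari\'et\'es}, Rev. Mat. Iberoamericana \textbf{9} (1993).

\bibitem{Dixon} J. D. Dixon, \emph{The probability of generating the symmetric group}, Math. Z. \textbf{110} (1969).

\bibitem{Douady} A. Douady, \emph{D\'etermination d'un groupe de Galois}, C. R. Acad. Sci. Paris \textbf{258} (1964).

\bibitem{Ell} J. S. Ellenberg, \emph{Galois invariants of dessins d'enfants}, Proc. Sympos. Pure Math. \textbf{70} (2002).

\bibitem{Esquisse} A. Grothendieck, \emph{Esquisse d'un programme}, in Geometric Galois Actions 1, Cambridge Univ. Press, 1997.

\bibitem{HMT} Y. Hoshi, S. Mochizuki and S. Tsujimura, \emph{Combinatorial construction of the absolute Galois group of the field of rational numbers}, J. Math. Sci. Univ. Tokyo \textbf{32} (2025), 1--125.

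\bibitem{Nakamura} H. Nakamura, \emph{Some classical views on the parameters of the Grothendieck--Teichm\"uller group}, in Progress in Galois Theory, Springer, 2005.

\bibitem{NS} H. Nakamura and L. Schneps, \emph{On a subgroup of the Grothendieck--Teichm\"uller group acting on the tower of profinite Teichm\"uller modular groups}, Invent. Math. \textbf{141} (2000).

\bibitem{NT} H. Nakamura and H. Tsunogai, \emph{Harmonic and equianharmonic equations in the Grothendieck--Teichm\"uller group}, Forum Math. \textbf{15} (2003).

\bibitem{NZ} D. Neftin and M. E. Zieve, \emph{Monodromy groups of indecomposable coverings of bounded genus} and \emph{Monodromy groups of product type}, arXiv preprints, 2024.

\bibitem{Pop} F. Pop, \emph{Finite tripod variants of I/OM}, Invent. Math. \textbf{216} (2019).

\bibitem{PT} F. Pop and A. Topaz, \emph{Line and hyperplane GT-variants}, arXiv:2104.10504.

\bibitem{Schneps1} L. Schneps, \emph{Dessins d'enfants on the Riemann sphere}, in The Grothendieck Theory of Dessins d'Enfants, Cambridge Univ. Press, 1994.

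\bibitem{Schneps2} L. Schneps, \emph{Closed open problems on profinite $\widehat{GT}$}, arXiv:2612.42966.

\bibitem{Singh} V. Singh, \emph{Separating Galois orbits of dessins d'enfants}, arXiv:2612.40229.

\bibitem{Tsujimura} S. Tsujimura, \emph{Combinatorial Belyi cuspidalization and arithmetic subquotients of the Grothendieck--Teichm\"uller group}, Publ. Res. Inst. Math. Sci. \textbf{56} (2020), 779--829.

\bibitem{Turaev} V. Turaev, \emph{On certain enumeration problems in two-dimensional topology}, Math. Res. Lett. \textbf{16} (2009).

\bibitem{Wielandt} H. Wielandt, \emph{Eine Verallgemeinerung der invarianten Untergruppen}, Math. Z. \textbf{45} (1939).

\bibitem{Wood} M. Wood, \emph{Belyi-extending maps and the Galois action on dessins d'enfants}, Publ. Res. Inst. Math. Sci. \textbf{42} (2006); arXiv:math/0304489.

\bibitem{Wu} J. Wu, \emph{Combinatorial descriptions of homotopy groups of certain spaces}, Math. Proc. Cambridge Philos. Soc. \textbf{130} (2001).

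\end{thebibliography}

\end{document}
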